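\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\mf}[1]{\mathfrak #1}
\newcommand{\ehk}{\operatorname{e_{HK}}}
\newcommand{\En}[1]{{\mathcal A}_{#1}}
\newcommand{\Ehr}[1]{\operatorname{Ehr}_{#1}}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Hilbert--Kunz multiplicity and anticommuting variables]{Hilbert--Kunz multiplicity of quadrics via anticommuting variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
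We give a short, self-contained proof of the formula of Pak, Shapiro, Smirnov, and Yoshida for the Hilbert--Kunz multiplicity of a non-degenerate quadric in odd characteristic. The quadric is the square of a linear form in anticommuting variables, and lattice points index the Jordan blocks of this form. The Han--Monsky algorithm is not needed. We also recover the rationality in $p$, the Gessel--Monsky limit, and the monotonicity in the dimension and in the characteristic.
\end{abstract}

\maketitle

\section{Introduction}

In positive characteristic, one can measure a singularity by the growth of the colengths of the Frobenius powers of its maximal ideal.

\begin{definition*}[Monsky, \cite{Monsky}]
For a Noetherian local ring $(R,\mf m)$ of characteristic $p>0$, put $\mf m^{[q]}=(x^q\mid x\in\mf m)$. The \emph{Hilbert--Kunz multiplicity} of $R$ is
\[
\ehk(R):=\lim_{e\to\infty}p^{-e\dim R}\operatorname{length}\bigl(R/\mf m^{[p^e]}\bigr).
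\]
\end{definition*}

Regular rings have multiplicity $1$. Watanabe and Yoshida \cite{WY} conjectured that, among unmixed singular rings of dimension $d$ and characteristic $p\geq3$, the least value is attained by the quadric
\[
A_{p,d}:=k[[x_0,\ldots,x_d]]/(x_0^2+\cdots+x_d^2),\qquad \operatorname{char}k=p.
\]
This value can be computed by the algorithm of Han and Monsky \cite{HM}, which works in the representation ring of nilpotent operators. With its help, Gessel and Monsky \cite{GM} found the limit $1+\En d/d!$ as $p\to\infty$, where the Euler numbers $\En d>0$ are defined by
\[
\sec x+\tan x=\sum_{d\geq0}\En d\,x^d/d!.
\]
Trivedi \cite{Trivedi} studied $\ehk(A_{p,d})$ for large $p$ by another route, based on the decompositions of Frobenius pushforwards on quadrics due to Langer \cite{Langer} and Achinger \cite{Achinger}.

A formula for all odd $p$, in terms of Ehrhart polynomials, was found by Pak, Shapiro, Smirnov, and Yoshida \cite{PSSY}. They quote from \cite{HM} both the multiplication rules of the representation ring and the passage from $p$ to $p^e$, and then evaluate the resulting matrix powers by a weighted count of paths. Meng \cite{Meng} rederived the passage to $p^e$ from a tensor decomposition of the representation ring, again starting from the rules of \cite{HM}, and proved that $\ehk(A_{p,d})$ decreases with $p$. Kahane \cite{Kahane} used the formula to reprove the bound $\ehk(A_{p,d})\geq1+\En d/d!$.

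\subsection*{Results}
We give a direct proof of the main theorem of \cite{PSSY}.

\begin{theorem*}[{Theorem~\ref{thm main}, Corollaries~\ref{cor rational} and~\ref{cor dimension}}]
Let $F_d$ and $E_d$ be the Fibonacci and extended Fibonacci polytopes (Definition~\ref{def polytopes}). For every prime $p\geq3$ and every $d\geq1$,
\[
\ehk(A_{p,d})=1+\frac{2^d\Ehr{F_d}\left(\frac{p-3}2\right)}{p^d-\Ehr{E_{d-2}}\left(\frac{p-1}2\right)}.
\]
Moreover,
\begin{enumerate}
\item $\ehk(A_{p,1})=2$, and for each $d\geq2$ there are $U,V\in\mathbb Q[t]$ of degree $\lfloor d/2\rfloor-1$ with $\ehk(A_{p,d})=1+U(p^2)/V(p^2)$ for all $p\geq 3$;
\item $\ehk(A_{p,d})=1+\En d/d!+O(p^{-2})$ as $p\to\infty$;
\item $\ehk(A_{p,d})>\ehk(A_{p,d+1})$.
\end{enumerate}
\end{theorem*}

As in \cite{PSSY}, we obtain the entire Hilbert--Kunz function. The idea is to let the variables anticommute. This does not change the colengths, and the quadric acquires the square root $\gamma=x_0+\cdots+x_d$. Two facts about $\gamma$ then give the formula.
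\begin{itemize}
\item Modulo $p$th powers, the Jordan blocks of $\gamma$ of size less than $2p$ are indexed by the lattice points of $\frac{p-1}2E_d$ (Proposition~\ref{prop Jordan}).
\item Over the subring generated by the $p$th powers, $\gamma$ and $\gamma^2$ have diagonal matrices, whose entries other than $1$ are copies of $\gamma$ and $\gamma^2$ (Proposition~\ref{prop diagonal}). This gives a $2\times2$ recursion from $p^e$ to $p^{e+1}$.
\end{itemize}
Section~\ref{sec polytopes} supplies the two lattice point identities that we need. The proof uses only linear algebra and a telescoping sum. In particular, it needs neither the representation ring, nor the classification of Cohen--Macaulay modules on quadrics, nor the $h^*$-vectors and reciprocity used in \cite{PSSY}. For completeness, Appendix~\ref{app} deduces the monotonicity in $p$ by a condensed form of the argument in \cite[Appendix~A]{PSSY}.

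The second fact is an elementary counterpart of the decomposition of Frobenius pushforwards into free and spinor summands in \cite{Langer, Achinger}. The idea of turning finitely many types of summands into a linear recursion for the Hilbert--Kunz function goes back to Seibert \cite{Seibert}. Other precedents are recorded next to the statements they concern.

\section{The Fibonacci polytopes and their lattice points}\label{sec polytopes}

For a lattice polytope $P$, the Ehrhart polynomial $\Ehr P(n)$ counts the lattice points of $nP$.

\begin{definition}[\cite{PSSY}]\label{def polytopes}
For $d\geq1$, the \emph{Fibonacci} and \emph{extended Fibonacci} polytopes are
\begin{align*}
F_d&=\{x\in[0,1]^d\mid x_i+x_{i+1}\leq1\text{ for }1\leq i<d\},\\
E_d&=\{x\in[-1,1]^d\mid |x_i|+|x_{i+1}|\leq1\text{ for }1\leq i<d\}.
\end{align*}
By convention, $\Ehr{E_0}=\Ehr{E_{-1}}=1$.
\end{definition}

Throughout we write $p=2a+1$ and $B_d(p):=\Ehr{E_d}(a)$. In this section $p$ may be any positive odd integer. For $0\leq u\leq a$, define
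\begin{equation}\label{eq transfer}
g_0(u)=1,\qquad g_{d+1}(u)=g_d(0)+2\sum_{v=1}^{a-u}g_d(v).
\end{equation}
By induction, for $d\geq1$ the number $g_d(u)$ counts the lattice points of $aE_d$ whose first coordinate has absolute value at most $a-u$. Thus $g_d(0)=B_d(p)$ and $g_d(a)=B_{d-1}(p)$ for all $d\geq0$.

The next two identities were obtained in \cite[Appendix~A]{PSSY} from the spectrum of the Han--Monsky matrices. Related formulas are in \cite{Kahane, Meng}, and the transfer matrix of $F_d$ is treated by Chebyshev polynomials in \cite{XZ}. We read both identities off \eqref{eq transfer}.

\begin{lemma}\label{lem average}
If $a,d\geq1$, then $2^d\Ehr{F_d}(a-1)=B_d(p)-B_{d-2}(p)$.
\end{lemma}
\begin{proof}
Put $h_d(u)=\frac12\bigl(g_d(u)+g_d(u+1)\bigr)$ for $0\leq u\leq a-1$. Then $h_0=1$, and \eqref{eq transfer} gives
\[
h_{d+1}(u)=g_d(0)+2\sum_{v=1}^{a-1-u}g_d(v)+g_d(a-u)=2\sum_{v=0}^{a-1-u}h_d(v).
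\]
Iterating, we get $h_d(0)=2^d\Ehr{F_d}(a-1)$. Also $g_d(0)-g_d(1)=2g_{d-1}(a)$ by \eqref{eq transfer}, so $h_d(0)=g_d(0)-g_{d-1}(a)=B_d(p)-B_{d-2}(p)$.
\end{proof}

\begin{lemma}\label{lem series}
With $\theta=\arcsin z$, we have an identity of power series in $z$:
\[
\sum_{d\geq0}B_d(p)z^d=\frac{\sec p\theta+\tan p\theta}{\cos\theta}.
\]
\end{lemma}
\begin{proof}
By \eqref{eq transfer}, the series $G(u)=\sum_dg_d(u)z^d$ are the unique solution of
\[
G(u)=1+z\Bigl(G(0)+2\sum_{v=1}^{a-u}G(v)\Bigr),\qquad0\leq u\leq a.
\]
Put $\alpha=\frac\pi4-\frac{p\theta}2$. Since $2\sin\theta\cos\beta=\sin(\beta+\theta)-\sin(\beta-\theta)$, telescoping gives
\begin{align*}
\sin\theta\Bigl(\cos\alpha+2\sum_{v=1}^{a-u}\cos(\alpha+2v\theta)\Bigr)
&=\sin\bigl(\alpha+(p-2u)\theta\bigr)-\cos\theta\sin\alpha\\
&=\cos(\alpha+2u\theta)-\cos\theta\sin\alpha.
\end{align*}
Hence $G(u)=\cos(\alpha+2u\theta)/(\cos\theta\sin\alpha)$. Now set $u=0$ and use $\cot\alpha=\sec p\theta+\tan p\theta$.
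\end{proof}

\begin{corollary}\label{cor polynomial}
For $d\geq0$, the polynomial $B_d\in\mathbb Q[p]$ has degree $d$, the parity of $d$, and leading coefficient $\En d/d!$. It satisfies $B_d(1)=1$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem series}, the coefficient of $p^i$ in $B_d$ is $\En i/i!$ times the coefficient of $z^d$ in $\theta^i/\cos\theta$. This series starts with $z^i$ and has the parity of $i$. Finally, $B_d(1)=\Ehr{E_d}(0)=1$.
\end{proof}

\section{A square root of the quadric and its matrix}

From now on $k$ is a field of characteristic $p=2a+1\geq3$, and $d\geq1$. Let
\[
\Lambda=k\langle x_0,\ldots,x_d\rangle/(x_ix_j+x_jx_i\mid i\neq j),\qquad\gamma=x_0+\cdots+x_d.
\]
The ordered monomials form a basis of $\Lambda$. The squares $x_i^2$ are central, and
\[
\gamma^2=x_0^2+\cdots+x_d^2,\qquad\gamma^{2p}=x_0^{2p}+\cdots+x_d^{2p}.
\]
For $q=p^e$ with $e\geq0$, put
\[
\Lambda_q=\Lambda/(x_0^q,\ldots,x_d^q),\qquad\ell_j(q)=\dim_k\Lambda_q/\gamma^j\Lambda_q.
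\]
The monomials with exponents less than $q$ form a basis of $\Lambda_q$. In this basis, multiplication by the central element $x_i^2$ has the same matrix as it has for commuting variables. Therefore
\begin{equation}\label{eq HK}
\ell_2(q)=\dim_kA_{p,d}/\mf m^{[q]}.
\end{equation}

\subsection{Jordan blocks and lattice points}
We let $\gamma$ act by left multiplication. A finite-dimensional graded vector space with an operator $\gamma$ of degree one is a direct sum of graded Jordan \emph{blocks}. A block has a basis $w_s,\ldots,w_t$ with $\deg w_r=r$, $\gamma w_r=w_{r+1}$ for $r<t$, and $\gamma w_t=0$. Its \emph{size} is $t-s+1$ and its \emph{center} is $(s+t)/2$. We begin with two variables.

\begin{lemma}\label{lem two}
Let $\gamma=X+Y$ act on $M=k\langle X,Y\rangle/(XY+YX,\,X^p,\,Y^m)$.
\begin{enumerate}
\item[(a)] If $m=2p$, then all blocks have size $2p$.
\item[(b)] If $m=p+2u$ with $|u|\leq a$, then there is one block of size $p+2v$ for each integer $v$ with $|u|+|v|\leq a$, and its center is $a+(m-1)/2$. All other blocks have size $2p$.
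\end{enumerate}
\end{lemma}
\begin{proof}
Put $N=p+m-2$ and $\mu=\min(p,m)$. The graded pieces $M_0,\ldots,M_N$ have dimensions $1,2,\ldots,\mu,\ldots,\mu,\ldots,2,1$. Since
\[
\gamma X^iY^j=X^{i+1}Y^j+(-1)^iX^iY^{j+1},
\]
each map $M_r\to M_{r+1}$ has a bidiagonal matrix with entries $\pm1$ and is of maximal rank. So there are $\mu$ blocks. Their lowest degrees $s$ take each of the values $0,\ldots,\mu-1$ once. If we write their highest degrees as $t=N-s'$, the same holds for $s'$. All sizes are at most $2p$, because $\gamma^{2p}=X^{2p}+Y^{2p}=0$. In case (a) there are $p$ blocks and $\dim M=2p^2$, which proves the assertion.

In case (b), put $c_j=j$ for even $j$ and $c_j=j-m$ for odd $j$, and define
\[
\partial(X^iY^j)=iX^{i-1}Y^j+(-1)^ic_jX^iY^{j-1}.
\]
This operator is well defined on $M$ because $p=0$ in $k$ and $c_0=c_m=0$. In $(\partial\gamma+\gamma\partial)X^iY^j$ the mixed terms cancel, leaving $(2i+1+c_j+c_{j+1})X^iY^j$. As $c_j+c_{j+1}=2j+1-m$, we obtain
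\[
\partial\gamma+\gamma\partial=2r-N\quad\text{on }M_r.
\]
Fix a Jordan basis of $M$ and one of its blocks $w_s,\ldots,w_t$. Let $b_r$ be the coefficient of $w_{r-1}$ in $\partial w_r$ for $s<r\leq t$, and put $b_s=b_{t+1}=0$. Then $b_r+b_{r+1}=2r-N$ for $s\leq r\leq t$. The alternating sum of these equations shows that, in $k$,
\[
0=\sum_{r=s}^t(-1)^{r-s}(2r-N)=
\begin{cases}
-(t-s+1)&\text{if the size is even,}\\
s-s'&\text{if the size is odd.}
\end{cases}
\]
Thus a block of even size has size $2p$, which means $s+s'=2u-1$. A block of odd size has $s=s'$, since $0\leq s,s'<p$, so its center is $N/2=a+(m-1)/2$.

It remains to see which case occurs for each $s$. If $s\geq2u$, then $s+s'=2u-1$ is impossible, so the size is odd. If $s<u$, then $s'=s$ would give a size greater than $2p$, so $s'=2u-1-s$. These blocks use up the values $u\leq s'<2u$, so a block with $u\leq s<2u$ cannot have $s'=s$ either. Hence the size is odd exactly when $\max(0,2u)\leq s<\mu=p+\min(0,2u)$. It then equals $N+1-2s=p+2v$ with $v=a+u-s$, and the range for $s$ becomes $|v|\leq a-|u|$.
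\end{proof}

\begin{remark}
Under $\gamma^2$, a block of size $2i+1$ splits into blocks of sizes $i+1$ and $i$, lying in degrees of opposite parity. Up to sign, their formal difference is the element $\lambda_i$ of Han and Monsky, and Lemma~\ref{lem two}(b) corresponds to their rule for $\lambda_{a+u}\lambda_a$ \cite[Theorem~2.5]{HM}. The operators $\gamma$ and $\partial$ are the odd generators of $\mathfrak{osp}(1|2)$, cf.\ \cite[Section~6]{WZ}. They play the part that $\mathfrak{sl}_2$ plays in the classical Clebsch--Gordan rule.
\end{remark}

\begin{proposition}\label{prop Jordan}
The space $\Lambda_p$ has one block of size $p+2u_d$ for each lattice point $(u_1,\ldots,u_d)$ of $aE_d$, and all these blocks have center $\nu=(d+1)a$. The remaining blocks have size $2p$.

In particular, there are $B_d(p)$ blocks of odd size and $(p^d-B_d(p))/2$ blocks of size $2p$. The sizes $1$ and $2p-1$ occur $B_{d-2}(p)$ times each.
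\end{proposition}
\begin{proof}
In one variable there is a single block, of size $p$ and center $a$; label it by $u_0=0$. Adjoining an anticommuting variable $X$ with $X^p=0$ replaces a block $J$ of size $m$ by $\bigoplus_{i<p}X^iJ$. Up to a shift of the grading this is the space $M$ of Lemma~\ref{lem two}, with the old operator in the role of $Y$. So a block of size $2p$ produces only blocks of size $2p$. A block of size $p+2u_i$ produces, besides blocks of size $2p$, one block of size $p+2u_{i+1}$ for each $u_{i+1}$ with $|u_i|+|u_{i+1}|\leq a$, and the center moves up by $a$. These are the inequalities defining $aE_d$.

By the symmetry $u_d\mapsto-u_d$, the blocks of odd size have total dimension $pB_d(p)$. Since $\dim\Lambda_p=p^{d+1}$, this gives the number of blocks of size $2p$. Finally, $u_d=\pm a$ forces $u_{d-1}=0$, which leaves $B_{d-2}(p)$ choices for the other coordinates.
\end{proof}

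\begin{example}
Let $p=3$. In two variables the sizes are $5,3,1$. A third variable turns them into $6,6,3$, then $5,3,1$, then $3$. The five odd sizes correspond to the five lattice points of $E_2$. Only one block has size $1$, so $\dim_kA_{3,2}/\mf m^{[3]}=\ell_2(3)=2\cdot7-1=13$.
\end{example}

\subsection{From $p$ to $p^e$}
The elements $y_i=x_i^p$ anticommute, so they generate a subalgebra $\Lambda'\cong\Lambda$. As a right $\Lambda'$-module, $\Lambda$ is free on the monomials with exponents less than $p$, and left multiplication by $\gamma$ is $\Lambda'$-linear. Write $Q=y_0^2+\cdots+y_d^2=\gamma^{2p}$.

The next proof follows the standard treatment of matrix factorizations \cite{Eisenbud}. Linear factorizations of a quadric are Clifford modules \cite{BEH}. For anticommuting variables the Clifford relations become commutation relations, a phenomenon familiar from skew quadrics \cite{Ueyama, MU}.

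\begin{proposition}\label{prop diagonal}
Let $0<j<2p$. For suitable $\Lambda'$-bases of the source and the target of $\gamma^j\colon\Lambda\to\Lambda$, this map and the map $\gamma^{2p-j}$ in the opposite direction have diagonal matrices, and each pair of corresponding diagonal entries is
\[
(1,Q),\qquad(Q,1),\qquad\text{or}\qquad(L,L)\ \text{ with }\ L=\pm y_0\pm\cdots\pm y_d.
\]
\end{proposition}
\begin{proof}
Let $\varphi,\psi$ be the matrices of the two maps in homogeneous bases, so that $\varphi\psi=\psi\varphi=QI$. If $\varphi$ has a nonzero constant entry, homogeneous row and column operations bring it to the form $(1)\oplus\varphi'$. The two equations then force $\psi=(Q)\oplus\psi'$. The same applies with $\varphi$ and $\psi$ exchanged. After splitting off all such pairs, we are left with square matrices $\varphi_0,\psi_0$ whose entries lie in the ideal $(y_0,\ldots,y_d)$.

We claim that these entries are linear in the $y_i$. Setting all $y_i=0$ turns $\Lambda$ into $\Lambda_p$, the split pairs into $(1,0)$ and $(0,1)$, and $\varphi_0,\psi_0$ into zero. So the basis vectors that index the rows of $\varphi_0$ give a homogeneous basis of
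\[
H_j:=\ker(\gamma^{2p-j}|_{\Lambda_p})/\im(\gamma^j|_{\Lambda_p}),
\]
and those that index its columns give a basis of $H_{2p-j}$. A block of size $2p$ contributes nothing to $H_j$. By Proposition~\ref{prop Jordan}, any other block occupies degrees $\nu-r,\ldots,\nu+r$ for some $r$. Its vector of degree $\nu+\delta$ contributes only if $\delta-j<-r$ and $\delta+2p-j>r$. Since $|\delta|\leq r$, these inequalities give
\[
j/2-p<\delta<j/2.
\]
Likewise, $H_{2p-j}$ lives in degrees $\nu+\delta'$ with $\delta'<p-j/2$. A nonzero entry of $\varphi_0$ therefore has degree $\delta'+j-\delta<2p$. As $\deg y_i=p$, it is linear in the $y_i$. Exchanging $j$ and $2p-j$ proves the claim for $\psi_0$.

Write $\varphi_0=\sum\Phi_iy_i$ and $\psi_0=\sum\Psi_iy_i$ with matrices $\Phi_i,\Psi_i$ over $k$. Since the $y_i$ anticommute, $\varphi_0\psi_0=QI$ means that
\[
\Phi_i\Psi_i=I\quad\text{and}\quad\Phi_i\Psi_l=\Phi_l\Psi_i\qquad\text{for all }i,l.
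\]
After changing one basis, we may assume $\Phi_0=\Psi_0=I$. Taking $l=0$ gives $\Psi_i=\Phi_i$. The $\Phi_i$ are then commuting involutions. Since $p$ is odd, they are simultaneously diagonalizable with eigenvalues $\pm1$.
\end{proof}

\begin{corollary}\label{cor recursion}
Let $0<j<2p$, and let $n_j$ be the rank of $\gamma^{2p-j}$ on $\Lambda_p$. For every $q=p^e$ with $e\geq0$,
\[
\ell_j(pq)=n_j\,\ell_2(q)+\bigl(\ell_j(p)-n_j\bigr)\,\ell_1(q).
\]
\end{corollary}
\begin{proof}
We have $\Lambda_{pq}=\Lambda\otimes_{\Lambda'}\Lambda'_q$, where $\Lambda'_q=\Lambda'/(y_0^q,\ldots,y_d^q)\cong\Lambda_q$. On $\Lambda'_q$, the diagonal entries $1$, $Q$, $L$ of $\gamma^j$ have cokernels of dimensions $0$, $\ell_2(q)$, $\ell_1(q)$, respectively. Here the signs in $L$ are removed by an automorphism $y_i\mapsto\pm y_i$. Setting all $y_i=0$ shows that there are $\ell_j(p)$ entries other than $1$, and that the pair $(Q,1)$ occurs $n_j$ times.
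\end{proof}

\subsection{Main results}

\begin{theorem}\label{thm main}
Put $C=\Ehr{E_{d-2}}\left(\frac{p-1}2\right)$. For all $e\geq0$,
\[
\dim_kA_{p,d}/\mf m^{[p^e]}=p^{ed}+2^d\Ehr{F_d}\left(\tfrac{p-3}2\right)\frac{p^{ed}-C^e}{p^d-C}.
\]
Consequently,
\begin{equation}\label{eq main}
\ehk(A_{p,d})=1+\frac{2^d\Ehr{F_d}\left(\frac{p-3}2\right)}{p^d-\Ehr{E_{d-2}}\left(\frac{p-1}2\right)}=1+\frac{B_d(p)-B_{d-2}(p)}{p^d-B_{d-2}(p)}.
\end{equation}
\end{theorem}
\begin{proof}
Let $B=B_d(p)$ and $n=(p^d-B)/2$. Counting the blocks in Proposition~\ref{prop Jordan}, we find
\[
\ell_1(p)=n+B,\qquad n_1=n,\qquad\ell_2(p)=2n+2B-C,\qquad n_2=2n+C.
\]
So Corollary~\ref{cor recursion} reads
\[
\ell_1(pq)=n\ell_2(q)+B\ell_1(q),\qquad\ell_2(pq)=(2n+C)\ell_2(q)+2(B-C)\ell_1(q).
\]
In terms of $\sigma=2\ell_1-\ell_2$, these equations become
\[
\sigma(pq)=C\sigma(q),\qquad\ell_2(pq)=p^d\ell_2(q)+(B-C)\sigma(q).
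\]
We have $\sigma(1)=\ell_2(1)=1$ and $0<C\leq p^{d-1}$. Hence $\sigma(p^e)=C^e$ and
\[
\ell_2(p^e)=p^{ed}+(B-C)\frac{p^{ed}-C^e}{p^d-C}.
\]
By \eqref{eq HK} and Lemma~\ref{lem average}, this is the first formula. Divide by $p^{ed}$ and let $e\to\infty$ to get \eqref{eq main}.
\end{proof}

\begin{corollary}\label{cor rational}
We have $\ehk(A_{p,1})=2$. For $d\geq2$ there are $U,V\in\mathbb Q[t]$ of degree $\lfloor d/2\rfloor-1$ with $\ehk(A_{p,d})=1+U(p^2)/V(p^2)$ for all $p\geq3$. For every $d\geq1$,
\[
\ehk(A_{p,d})=1+\En d/d!+O(p^{-2}).
\]
\end{corollary}
\begin{proof}
For $d=1$, use $B_1(p)=p$ and $B_{-1}=\En1=1$. Let $d\geq2$, and let $\varepsilon\in\{0,1\}$ be the parity of $d$. By Corollary~\ref{cor polynomial}, both $B_d-B_{d-2}$ and $p^d-B_{d-2}$ have degree $d$, have the parity of $d$, and vanish at $p=1$. So they equal $p^\varepsilon(p^2-1)U(p^2)$ and $p^\varepsilon(p^2-1)V(p^2)$, with $U,V$ of the stated degree. The leading coefficients of $U$ and $V$ are $\En d/d!$ and $1$.
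\end{proof}

The last assertion follows as in \cite{PSSY}.

\begin{corollary}\label{cor dimension}
For $p\geq3$ and $d\geq1$, we have $\ehk(A_{p,d})>\ehk(A_{p,d+1})$.
\end{corollary}
\begin{proof}
Forgetting the last coordinate gives $\Ehr{F_{d+1}}(a-1)\leq a\Ehr{F_d}(a-1)$ and $B_{d-1}(p)\leq pB_{d-2}(p)$. So when $d$ increases by one, the positive numerator in \eqref{eq main} is multiplied by at most $2a=p-1$, and the positive denominator by at least $p$.
\end{proof}

\appendix

\section{Monotonicity in the characteristic}\label{app}

By Corollary~\ref{cor rational}, $\ehk(A_{p,d})$ does not depend on $p$ when $d\leq3$. In higher dimensions it decreases, by a theorem of Meng \cite{Meng}. The comparison of coefficients below is taken from \cite[Appendix~A]{PSSY}. It uses one consequence of Newton's inequalities \cite[Theorem~53]{HLP}: if a polynomial with positive coefficients has only real roots, then its coefficients are strictly log-concave.

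\begin{theorem}
For $d\geq4$, the function $p\mapsto\ehk(A_{p,d})$ is strictly decreasing, and
\[
1+\En d/d!<\ehk(A_{p,d})<1+1/d.
\]
\end{theorem}
\begin{proof}
With $\theta=\arcsin z$, define $R_d(y)$ by $\sum_dR_d(y)z^d=e^{y\theta}/\cos\theta$. By Lemma~\ref{lem series}, the coefficient of $p^i$ in $B_d$ is $\En i$ times the coefficient of $y^i$ in $R_d$. The series $w=e^{y\theta}$ satisfies $w'=y\sum_dR_dz^d$ and $(1-z^2)w''-zw'=y^2w$. Comparing coefficients gives
\[
R_0=1,\qquad R_1=y,\qquad d(d-1)R_d=\bigl(y^2+(d-1)^2\bigr)R_{d-2}.
\]
Let $i$ and $l$ range over the integers in $[0,d-2]$ with the parity of $d$; there are at least two. Write $R_{d-2}=\sum_ic_iy^i$, and put $c_{-1}=c_{-2}=0$. Up to a factor $y$, this is a polynomial in $y^2$ with positive coefficients and real roots, so $c_{i-2}/c_i$ strictly increases with $i$. Hence so does the ratio of the coefficients of $p^i$ in $B_d$ and $B_{d-2}$, which is
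\[
\rho_i=\frac{(d-1)^2+c_{i-2}/c_i}{d(d-1)}.
\]
Put $\omega_i(p)=\En ic_i(p^d-p^i)>0$. Since $B_d(1)=B_{d-2}(1)=1$, formula \eqref{eq main} gives
\[
2-\ehk(A_{p,d})=\frac{p^d-B_d(p)}{p^d-B_{d-2}(p)}=\frac{\sum_i\rho_i\omega_i(p)}{\sum_i\omega_i(p)}.
\]
For $i<l$, the quotient $\omega_l/\omega_i$ strictly increases for $p>1$, because
\[
\frac{p^d-p^i}{p^d-p^l}=1+\frac{p^{-1}+\cdots+p^{i-l}}{1+p+\cdots+p^{d-l-1}}
\]
strictly decreases. So for $p<p'$, the weighted average at $p'$ minus that at $p$ has the sign of
\[
\sum_{i<l}(\rho_l-\rho_i)\bigl(\omega_l(p')\omega_i(p)-\omega_i(p')\omega_l(p)\bigr)>0.
\]
This proves the monotonicity, and the lower bound follows from the limit in Corollary~\ref{cor rational}. The upper bound holds because the average exceeds the smallest $\rho_i$, which is $1-1/d$.
\end{proof}

\end{document}
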